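# Exact Coverage Law for Random Sequential Adsorption of Diffusing 2×2 Squares between Fixed Walls

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Deposition of diffusing 2×2 squares on the square lattice is studied by rigorous methods, for every deposition probability 0 < p < 1. On an infinite strip of any even width with fixed walls, the uncovered fraction is $[8\pi(1-p)t]^{-1/2}+O(t^{-3/4})$. The convergence exponent is thus exactly 1/2, and the amplitude does not depend on the width. Single-site defects are negligible, the correlation length grows as $t^{1/2}$, and the limiting state is columnar. A single wall already forces full coverage of the half-plane, in the time-averaged sense, even from a frozen initial pattern. Without walls the final coverage is at least 4/5, which is the best bound valid for all translation-invariant initial states.

## 1. Introduction

In random sequential adsorption (RSA), hard particles land at random on a substrate and stick if they overlap no earlier arrival [1]. The deposit jams below close packing. For 2×2 lattice squares the jamming coverage is about 0.748 [2]. If the particles can also diffuse, small gaps merge and deposition continues.

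This effect is well understood for dimers in one dimension. The vacancies behave as annihilating random walkers, and their density decays as $t^{-1/2}$. This was found by simulation [3], by an exact solution at one hopping rate [4], and by a mapping to reaction-diffusion kinetics [5].

In two dimensions a vacancy can be locked in place by its neighbors. Wang, Nielaba and Privman [6] simulated 2×2 squares, for which this occurs. They concluded that the coverage θ(t) tends to 1 on large lattices, with effective exponents drifting from 0.61 to 0.53, and they suggested that diffusing two-site vacancies give the value 1/2. Their domain growth exponents ranged from 0.50 to 0.36. They also noted that a finite box with fixed walls ends up fully covered, but gave no rate. Eisenberg and Baram [7] later argued that the late stage of filling is effectively one-dimensional. The equilibrium model has been proved to have columnar order at high density [8]. For the dynamics, we know of no proof of full coverage, or of the $t^{-1/2}$ law, on any infinite lattice wider than one lane of squares.

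Here we prove both for strips of arbitrary even width W with fixed walls, and we find the amplitude:

$$\Bigl|\,1-\theta(t)-\frac1{\sqrt{8\pi(1-p)\,t}}\Bigr|\le e^{CW^2\log W}\,t^{-3/4},\qquad t\ge1. \tag{1}$$

The constant C depends only on p. For W = 2 the leading term is the known dimer law. For W ≥ 4 the squares move in both directions and block one another across lanes, and the result is new. We also treat the half-plane and the plane. Whether the initially empty plane reaches full coverage, and with what exponent, is not settled here.

Section 2 defines the model. Sections 3 and 4 concern frozen states with no wall and with one wall. The defect density, the coverage and the domain size on strips are treated in Sections 5, 6 and 7.

## 2. The Model and Three Elementary Facts

Write [x,y] for the square covering {x,x+1}×{y,y+1}. At each position, deposition is attempted at rate p. A move by one lattice spacing is attempted at rate D = (1−p)/4 in each of the four directions. Attempts that cause an overlap or cross a wall are rejected. This is the rule of [6] in continuous time, with the same time unit. We realize it by independent Poisson clocks [9].

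The substrate is the plane, a torus, the half-plane y ≥ 0, or the strip 0 ≤ y < W. An initial law is *invariant* if the translations of the substrate preserve it. A *hole* is a vacant 2×2 block. A square [x,y] is *odd* if y is odd, and *even* otherwise. The rows 2j and 2j+1 form a *lane*.

Throughout, C denotes constants depending only on p, and K denotes quantities of the form $\exp(CW^2\log W)$. Both may change from line to line.

**(A) Finite speed.** There is a constant κ ≥ 2 with the following property. If n ≥ κ(1+t), then with probability at least $1-e^{-n}$ the history of a position up to time t equals the history computed from the initial squares and clocks within distance n.

Indeed, an attempt reads positions within sup-distance 2 and changes positions within distance 1. Influence over distance n therefore needs a time-ordered chain of m ≥ n/3−1 attempts, with steps of length at most 3. Such a chain has probability at most $(49t)^m/m!$.

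**(B) Accessible holes get filled.** Suppose that at most n moves inside a box of at most n sites open a hole there. Then that hole is opened and filled within unit time with probability at least $e^{-Cn\log n}$.

It suffices that the required clocks ring in order, and that no other clock rings within distance 3 of the box. This has probability at least $e^{-49n}pD^n/(n+1)!$.

**(C) Lowering.** An odd square [x,y] can be stopped from moving down only by a square [x′,y−2] with |x′−x| ≤ 1. We say that it *rests on* that square, which is also odd. Suppose that a finite family of odd squares contains every square on which one of its members rests. Then the whole family can be moved down by one spacing, lowest squares first.

Pushing toward a wall or a corner in this way is a familiar device in packing problems [10].

## 3. Frozen States without Walls

Place squares on the lattice generated by (2,1) and (−1,2). This is the Pythagorean tiling. Its coverage is 4/5 and all its vacancies are isolated, so nothing can move. A random translate of it is an invariant initial law. The following bound is therefore optimal.

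**Theorem 1.** *On the plane, θ(∞) ≥ 4/5 for every invariant initial law. On the L×L torus the final coverage is almost surely at least 4/5 − C/L.*

*Proof.* Let Q be an n×n box in which no sequence of moves inside Q opens a hole. We claim that Q has at most n²/5 + O(n) vacant sites.

Move squares left or down inside Q for as long as possible. This does not change the number of vacant sites. Away from the boundary of Q, no square can now move left or down. We classify the vacancy clusters there.

Suppose that (0,0) and (0,1) are vacant.

*Case 1: (1,0) is vacant.* Since there is no hole, [1,1] is present. It cannot move left, so (0,2) is covered, necessarily by [−1,2]. That square cannot move down, which forces [−2,0]. Reflection in the diagonal gives [2,−1] and [0,−2]. The cluster is thus the triple {(0,0),(0,1),(1,0)}.

If (−1,−1) were vacant, blocking [−2,0] from below and [0,−2] from the left would require [−3,−2] and [−2,−3], which overlap. Hence [−2,−2] is present.

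*Case 2: (1,0) is covered.* The covering square is [1,−1], because [1,0] could move left.

Suppose that (1,1) is vacant. The cluster is then not a triple of the above form, so Case 2, reflected in the diagonal, applies to the pair (0,1),(1,1) and gives [−1,2]. If (1,2) is vacant, Case 2 for the pair (1,1),(1,2) gives [2,0]. If (1,2) is covered, it is covered by [1,2], and blocking this square from below again requires [2,0]. But [2,0] overlaps [1,−1].

So (1,1) is covered, by [1,1]. As in Case 1, [−1,2] and [−2,0] are present. Blocking [1,−1] from the left forces [−1,−2]. The cluster is a vertical pair.

Horizontal pairs follow by reflection, and an isolated vacancy is surrounded by a pinwheel. The table below therefore lists all clusters.

Call a vertical bond a *fault* if its two sites are covered by squares whose abscissas have different parities. (Lines of faults are the horizontal "sticks" of [8].) Along a row, this parity is constant between vacancies. A horizontal run of faults can therefore end only at a vacancy cluster. The last column counts the runs that meet each cluster from the left and from the right.

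| Cluster | Surrounding squares | Left, right |
|---|---|---|
| (0,0) | [0,1], [1,−1], [−1,−2], [−2,0], or the mirror image | 1, 1 |
| (0,0), (0,1), (1,0) | [1,1], [−1,2], [−2,0], [−2,−2], [0,−2], [2,−1] | 1, 1 |
| (0,0), (1,0) | [1,1], [−1,1], [−2,−1], [0,−2], [2,−1] | 1, 1 |
| (0,0), (0,1) | [1,1], [1,−1], [−1,−2], [−2,0], [−1,2] | 2, 0 |

Each run has one left end and one right end, and only O(n) ends lie near the boundary of Q. Hence there are only O(n) vertical pairs.

To each vacant site whose upper neighbor is covered, assign the square covering that neighbor. No square is assigned twice, since it could then move down. To the corner (0,0) of a triple assign [−2,0]. This square sits squarely on [−2,−2], so it has not been used.

All but O(n) vacant sites now have distinct squares. If Q contains V vacant sites and N squares, then V ≤ N + O(n) and V + 4N ≤ n². The claim follows.

On the plane, θ is nondecreasing. The mean number of depositions per site during [t,t+1] is (θ(t+1)−θ(t))/4, which tends to 0. For fixed n, (B) then shows that the probability that a hole can be opened in Q tends to 0. Thus 1−θ(∞) ≤ 1/5 + O(1/n) for every n.

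On the torus the process almost surely reaches a state from which no hole can be opened. Apply the claim with n = L. ∎

## 4. Removal of Frozen Defects by One Wall

Let $\theta_H(t)$ be the coverage of the first H rows of the half-plane.

**Theorem 2.** *For every invariant initial law, every even H ≥ 2 and every T ≥ 2,*

$$\frac1T\int_0^T\bigl(1-\theta_H(t)\bigr)\,dt\le\frac2H+e^{CH^2\log H}\,T^{-1/4}. \tag{2}$$

*In particular, the time-averaged coverage tends to 1 as T → ∞ and then H → ∞.*

*Proof.* We show that excess vacancies cause depositions, and that there are few depositions near the wall.

*Step 1.* Suppose that Q = [0,H)² has more than 2H vacant sites. By (C), we can lower all odd squares [x,y] with

$$y\le H-1,\qquad -1-\tfrac12(H-1-y)\le x\le H-1+\tfrac12(H-1-y).$$

Afterwards only even squares meet Q, so its vacancies form vertical pairs within lanes. Each column of Q has lost at most one vacancy. More than H/2 pairs remain, so some lane contains two. Sliding the squares between two consecutive pairs opens a hole.

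This takes O(H²) moves in a box of O(H²) sites. By (B),

$$1-\theta_H(t)\le \frac2H+e^{CH^2\log H}\,\mathbb E\bigl[\text{depositions in }Q\text{ during }[t,t+1]\bigr]. \tag{3}$$

*Step 2.* Put $h=\lceil T^{2/3}\rceil$. We claim that the mean number of depositions per unit length, at ordinates below h and up to time T, is at most $CT^{3/4}$. The method is to bound currents by entropy production, as in [11].

Let M = ⌈3κT⌉. Run the process with the same clocks in the box Λ = [−2M,2M)×[0,2M) with fixed walls. Let μ be its law at time t, and let S be the Shannon entropy of μ. Then

$$\dot S=D\sum_{\{\eta,\eta'\}}(\mu_\eta-\mu_{\eta'})\log\frac{\mu_\eta}{\mu_{\eta'}}+p\sum_{\eta,z}\mu_\eta\log\frac{\mu_\eta}{\mu_{\eta+z}} .$$

The first sum is over pairs of reachable configurations related by one move. The second is over reachable η and holes z of η.

For u,w > 0 we have u log(u/w) ≥ −u log T − w/T. The box never holds more than 2M² squares, and so it receives at most 2M² depositions. The time integral of the second term over [0,T] is therefore at least −CM² log T. Since 0 ≤ S ≤ CM², the integral of the first term is at most CM² log T.

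Let $J_y$ be the mean net number of moves from ordinate y to y+1 up to time T. Thus $J_y=D\int_0^T\sum(\mu_\eta-\mu_{\eta'})\,dt$, where the sum is over such moves η → η′. For these moves $\sum(\mu_\eta+\mu_{\eta'})\le4M$. The Cauchy–Schwarz inequality and the bound (u−w)²/(u+w) ≤ (u−w) log(u/w) give

$$\sum_yJ_y^2\le CMT\cdot M^2\log T .$$

Hence some y in [h,2h) has $|J_y|\le CMT^{2/3}\sqrt{\log T}$. Counting the squares at ordinates up to y shows that the mean number of depositions there is at most

$$2M(y+1)+J_y\le CMT^{3/4}.$$

Now take a position with |x| < M and ordinate below h. By (A) and Cauchy–Schwarz, its mean numbers of depositions in Λ and in the half-plane differ by at most $CTe^{-M/2}$. Translation invariance proves the claim.

For $H\le T^{2/3}$, integrate (3) and use the claim at time T+1. For larger H the bound (2) is trivial. ∎

## 5. Time-Dependence of the Defect Density on Strips

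From now on the substrate is the strip of even width W, and v(t) = 1−θ(t). Call a configuration *irregular at x* if the columns x−1,…,x+2 meet an odd square or contain a hole. Otherwise call it *regular at x*. Let b(t) be the probability of irregularity at 0.

In columns that meet no odd square, the vacancies form vertical pairs within lanes. Hence the density ρ(t) of isolated vacancies is at most b(t). Likewise, two horizontally adjacent vacancies imply irregularity.

The next estimate is what reduces the problem to one dimension. It charges the time spent in irregular states to later depositions.

**Lemma.** *For every invariant initial law,*

$$B(t):=\int_t^\infty b(s)\,ds\le K\,v(t). \tag{4}$$

*Proof.* Start from any odd square. If another square rests on it, pass to that square, and repeat. Because of the upper wall, fewer than W/2 steps lead to an odd square [x,y] on which nothing rests.

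Since W is even, y ≤ W−3. The sites (x,y+2) and (x+1,y+2) therefore belong to the strip, and they are vacant. Use (C) to lower all odd squares [x′,y′] with y′ ≤ y and |x′−x| ≤ (y−y′)/2. The last of these moves vacates (x,y+1) and (x+1,y+1), and so opens a hole.

Thus irregularity at 0 allows a hole to be opened by O(W²) moves within distance O(W) of the origin. The mean number of depositions per unit length during [s,s+1] is W(v(s)−v(s+1))/4. By (B),

$$b(s)\le K\,\bigl(v(s)-v(s+1)\bigr).$$

Integrate over s ≥ t and use that v is nonincreasing. ∎

We show in (9) below that $B(t)\le Kt^{-1/2}$. Consequently

$$\frac1t\int_t^{2t}\rho(s)\,ds\le Kt^{-3/2}. \tag{5}$$

On strips, therefore, two-site vacancies dominate the late stage, as proposed in [6].

## 6. Time-Dependence of the Coverage on Strips

**Theorem 3.** *For every invariant initial law, $v(t)\le K(1+t)^{-1/2}$. For the initially empty strip, (1) holds.*

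The proof represents vacancies as domain walls of a spin chain. This idea comes from the one-dimensional theory [12,13].

*Step 1: a heat equation with a source.* Fix a row y, and let $v_y(t)$ be its vacancy density. Then v is the average of the $v_y$, and $v_y\le Wv$.

Let n(x) be the indicator that (x,y) is vacant. Let χ(x) be the indicator that a single square covers both (x,y) and (x+1,y). Put $\sigma(x)=(-1)^x(2\chi(x)-1)$. Since n(x) = 1−χ(x−1)−χ(x),

$$\sigma(x-1)\sigma(x)=1-2n(x),\qquad \mathbb E\,\sigma(2k)=-v_y .$$

Suppose that the configuration is regular at x. A deposition or a vertical move at abscissa x needs two horizontally adjacent vacancies, so neither is possible. The spin σ(x) then flips only when an even square slides between abscissas x and x±1. Each vacancy of the row in columns x−1,…,x+2 permits exactly one such slide. The flip rate is thus

$$D\,[\,n(x-1)+n(x)+n(x+1)+n(x+2)\,].$$

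As no two of these vacancies are adjacent,

$$\sigma(x+2)-\sigma(x)=-2\sigma(x)\,[\,n(x+1)+n(x+2)\,],$$

and similarly on the left. The generator 𝓛 therefore satisfies, in every configuration,

$$\mathcal L\sigma(x)=D\,[\,\sigma(x+2)+\sigma(x-2)-2\sigma(x)\,]+g(x). \tag{6}$$

Here g(x) is a local function, bounded by C, that vanishes if the configuration is regular at x.

Let $G_k=\mathbb E\,\sigma(0)\sigma(2k)$ and a = 2D = (1−p)/2. For k ≥ 1, no transition changes both σ(0) and σ(2k). Hence

$$\dot G_k=a\,(G_{k+1}+G_{k-1}-2G_k)+f_k,\qquad G_0=1, \tag{7}$$

where $f_k=\mathbb E[g(0)\sigma(2k)+\sigma(0)g(2k)]$ and $|f_k|\le Cb$. Also,

$$4v_y=1-G_1+4\,\mathbb E\,n(1)n(2),\qquad \mathbb E\,n(1)n(2)\le b. \tag{8}$$

*Step 2: the upper bound.* Let $P_t(j)=e^{-2at}I_j(2at)$ be the kernel of the walk that jumps in each direction at rate a. For the walk killed at 0, the kernel and the survival probability are

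$$q_t(k,l)=P_t(k-l)-P_t(k+l),\qquad U_k(t)=\sum_{l\ge1}q_t(k,l).$$

We use the standard bounds $P_t(j)\le C(1+t)^{-1/2}$ and $|P_t(j+1)-P_t(j)|\le C/(1+t)$. Together with the recurrence and the large-argument expansion of $I_j$, they give

$$U_1(t)=P_t(0)+P_t(1)=(\pi at)^{-1/2}+O(t^{-3/2}),$$

$$q_t(1,l)=\frac{l\,P_t(l)}{at}\le\frac{Cl}{(1+t)^{3/2}},\qquad q_t(k,l)\le \frac{Cl}{1+t}.$$

Duhamel's formula for (7), combined with (8), yields

$$v(t)\le C\,U_1(t)+Cb(t)+C\int_0^tU_1(t-s)\,b(s)\,ds .$$

By (4), B(0) ≤ K. For T ≥ 1 we obtain $Tv(T)\le\int_0^Tv\,dt\le K\sqrt T$. Using (4) again,

$$v(t)+B(t)\le K(1+t)^{-1/2}. \tag{9}$$

This proves the first assertion. Summing over dyadic intervals also gives

$$\int_0^R(1+s)^2\,b(s)\,ds\le KR^{3/2},\qquad R\ge1. \tag{10}$$

*Step 3: the effect of the source.* Now start from the empty strip. The covariance $G_k-v_y^2$ vanishes at t = 0, and its boundary value at k = 0 is $1-v_y^2$. By (6), it solves the differential equation in (7) with the source

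$$e_k=\mathrm{Cov}\bigl(g(0),\sigma(2k)\bigr)+\mathrm{Cov}\bigl(\sigma(0),g(2k)\bigr).$$

Hence

$$1-G_k(t)=U_k(t)-v_y(t)^2+\int_0^t\Bigl[a\,q_{t-s}(k,1)\,v_y(s)^2-\sum_{l\ge1}q_{t-s}(k,l)\,e_l(s)\Bigr]ds. \tag{11}$$

We always have $|e_l(s)|\le Cb(s)$. By (A), we also have $|e_l(s)|\le Ce^{-l}$ for l ≥ κ(1+s)+5. With u = 1+t−s, it follows that

$$\sum_lq_{t-s}(1,l)\,|e_l(s)|\le Cb(s)\min\{u^{-1/2},\,(1+s)^2u^{-3/2}\}+Ce^{-s}u^{-3/2}.$$

Take k = 1 in (11), and let t ≥ 16. The contributions are as follows.

- The terms containing $v_y^2$ or $e^{-s}$ give at most K/t, by (9).
- The term containing b(s), for $s\le\sqrt t$, gives at most $Kt^{-3/2}t^{3/4}=Kt^{-3/4}$, by (10).
- The same term for $\sqrt t\le s\le t/2$ gives at most $Ct^{-1/2}B(\sqrt t)\le Kt^{-3/4}$.

Insert these bounds in (8) and average over the rows. Since 16πa = 8π(1−p),

$$\bigl|v(t)-[8\pi(1-p)t]^{-1/2}\bigr|\le Kt^{-3/4}+Cr(t), \tag{12}$$

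where

$$r(t)=b(t)+\int_{t/2}^t\frac{b(s)\,ds}{\sqrt{1+t-s}} .$$

*Step 4: removal of r.* Let $\tau=t^{3/4}$. By Fubini's theorem, the average of r over [t−τ,t] or over [t,t+τ] is at most

$$CB(t/4)\,\tau^{-1/2}\le Kt^{-7/8}.$$

The main term of (12) varies by $O(t^{-3/4})$ on these intervals. Since v is monotone, v(t) lies between its averages over them. This proves (1) for t ≥ 16. Enlarging C covers 1 ≤ t ≤ 16. ∎

The width need not be held fixed. By (1), the same asymptotic law holds uniformly for $W\le(\log t)^{1/3}$.

## 7. Domain Size and Columnar Order

On a fully covered stretch of a row, σ is +1 or −1 according as the squares have even or odd abscissas. Thus $G_k$ measures sublattice order along the strip.

**Theorem 4.** *For the initially empty strip, in every row, and for all k ≥ 0 and t ≥ 1,*

$$\Bigl|\,G_k(t)-\operatorname{erfc}\frac{k}{\sqrt{2(1-p)t}}\Bigr|\le Kt^{-1/4}. \tag{13}$$

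*Moreover, the law of the deposit converges locally to the uniform law on the $2^{W/2}$ perfect tilings of the strip.*

*Proof.* By the reflection principle and the Berry–Esseen theorem,

$$1-U_k(t)=\operatorname{erfc}\bigl(k/\sqrt{4at}\bigr)+O(t^{-1/2})$$

uniformly in k. It remains to bound the other terms of (11), for t ≥ 16.

For $s\le\sqrt t$, use $q_{t-s}(k,l)\le Cl/t$, the two bounds on $e_l$, and (10). The source contributes at most $Kt^{-1}t^{3/4}$. For larger s it contributes at most $CB(\sqrt t)\le Kt^{-1/4}$. The terms containing $v_y^2$ give at most $Kt^{-1}\log t$. This proves (13).

For the second assertion, take m ≥ 1 distinct even rows, with spins $\sigma_1,\dots,\sigma_m$. For even integers $x_1,\dots,x_m$ put

$$F(\mathbf x,t)=\mathbb E\prod_i\sigma_i(x_i).$$

Only a vertical move can change two of these factors at once, and such a move requires irregularity at some $x_i$. By (6), F therefore solves the heat equation for m independent walks, with a source bounded by Kb(t).

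Apply Duhamel's formula from time $t_0=t^{1/3}$ to time t, with all walks started at 0. The source contributes at most $KB(t_0)\le Kt^{-1/6}$.

Outside an event of probability $Kt_0/\sqrt t=Kt^{-1/6}$, the walks end at mutual distances exceeding $3\kappa(1+t_0)$. At such points (A) gives

$$|F(\mathbf x,t_0)|\le\prod_i|\mathbb E\,\sigma_i(0)|+Ke^{-t_0}\le Kt_0^{-1/2}.$$

Hence $|F(\mathbf 0,t)|\le Kt^{-1/6}$. The W/2 lane spins at the origin thus become independent and uniform.

Finally, descending from an odd square through the squares on which it rests leads to a vacancy within distance W. So perfect tilings contain no odd squares, and each is specified by one spin per lane. Since v(t) → 0, any fixed window agrees with such a tiling with probability tending to 1. ∎

The growth exponent along the strip is thus exactly 1/2. Neighboring lanes have independent shifts, so the limit is columnar, as in equilibrium [8], and a single-sublattice crystal has probability only $2^{1-W/2}$.

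To summarize, the known behavior depends on the number of walls. With two walls, the $t^{-1/2}$ law suggested in [6,7] holds at every even width and every 0 < p < 1, with the amplitude given in (1). With one wall, frozen patterns still give way to full coverage. With no wall we have proved only the bound 4/5. Because the constant in (1) grows rapidly with W, our result does not determine the exponent on the plane or on large tori. Any proof of full coverage there must use the empty initial state, since the Pythagorean tiling never evolves.
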